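\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}
\newtheorem*{nota}{Notation}
\newtheorem*{oftp}{Organization of this paper}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
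\newcommand{\cX}{\mathcal{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\der}{der}

\title[Hasse norm principle]{Hasse norm principle for extensions of prime cubed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We determine the obstruction to the Hasse norm principle for every separable extension of degree $p^{3}$ of a global field, continuing Oki's solution in degree $p^{2}$. If a $p$-Sylow subgroup of the Galois group is not normal, the obstruction is given by a class pulled back from a subfield of degree $p^{2}$, except for two groups of degree $7^{3}$ attached to the Fano plane. If it is normal, the obstruction is read off from an explicit table.
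\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K/k$ be a finite separable extension of global fields. The elements of $k^{\times}$ that are norms everywhere locally, taken modulo global norms, form the finite group
\[
\Sha(K/k):=(k^{\times}\cap \N_{K/k}(\mathbb{A}_{K}^{\times}))/\N_{K/k}(K^{\times}).
\]
The \emph{Hasse norm principle} is the assertion $\Sha(K/k)=1$. It is true for cyclic extensions and false in general (\cite{Has}). Oki formulated the following problem.

\begin{qst}[{\cite[Question 1.1]{OkiB}}]\label{qst}
Fix $d$. Which extensions of degree $d$ satisfy the Hasse norm principle?
\end{qst}

A complete answer is available when
\begin{itemize}
\item $d$ is prime (\cite{Bar});
\item $d\leq 15$ (\cite{Kun}, \cite{DP}, \cite{HKY1}, \cite{HKY2}); or
\item $d$ is the square of an odd prime (\cite{OkiB}).
\end{itemize}

Throughout, $p$ is an odd prime. We write $\wt K/k$ for the Galois closure of $K/k$, and set $G:=\Gal(\wt K/k)$, $H:=\Gal(\wt K/K)$ and $\Omega:=G/H$. Let $J_{\Omega}:=\Map(\Omega,\Z)/\Z$ be the Chevalley module, and let
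\[
S(G):=\Sha^{2}_{\omega}(G,J_{\Omega})
\]
be the group of classes in $H^{2}(G,J_{\Omega})$ that vanish on all cyclic subgroups. Then $\Sha(K/k)$ is dual to the group $S_{\cD}(G)$ of classes in $S(G)$ that vanish on all decomposition groups. The last case above reads as follows.

\begin{thm}[\cite{OkiB}]\label{thm:oki}
Let $G$ be a transitive group of degree $p^{2}$. Then $S(G)=0$ unless
\begin{itemize}
\item[($\ast$)] $G$ is the group $\Fp^{2}\rtimes G^{\dagger}$ acting on $\Fp^{2}$, for some $G^{\dagger}\leq \SL_{2}(\Fp)$.
\end{itemize}
Under \emph{($\ast$)} one has $S(G)\cong\Z/p$, and $S_{\cD}(G)=0$ exactly when some decomposition group contains $(C_{p})^{2}$.
\end{thm}

Here we answer Question \ref{qst} for $d=p^{3}$. Since $d=8$ is covered by \cite{HKY1}, this settles all prime cubes. For odd $p$, the earlier results known to us in this degree concern particular groups. Among them are Tate's theorem for Galois extensions (\cite{Tat}) and its explicit form for the Heisenberg group, due to Hoshi and Yamasaki (\cite{HY}). Theorem \ref{thm:oki} was derived from the description of the transitive groups of degree $p^{2}$ in \cite{DW}. We use no such description in degree $p^{3}$, and no machine computation.

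Assume $[K:k]=p^{3}$, and fix a $p$-Sylow subgroup $P$ of $G$. We realize the Heisenberg group $E$ of order $p^{3}$ as the group of maps
\begin{equation}\label{eq:heis}
(x,y)\mapsto (x+a,\,y+bx+c)\qquad(a,b,c\in \Fp)
\end{equation}
of $\Fp^{2}$, and write $E_{0}$ for the subgroup $b=0$. There are three sources of classes in $S(G)$.

The first is a subfield of degree $p^{2}$, that is, a system $\cB$ of blocks of size $p$ in $\Omega$. Call $\cB$ \emph{special} if the group induced by $G$ on $\cB$ satisfies ($\ast$). A generator in Theorem \ref{thm:oki} then pulls back to a class $\xi_{\cB}\in S(G)$. Choose coordinates on $\cB$ in which $P$ induces $E_{0}$ or $E$. Each $g\in P$ has parameters $a,b,c$ as in \eqref{eq:heis}. Let $M$ be the subgroup $a=0$ of $P$, and $N$ the subgroup $a=b=c=0$.

\begin{dfn}\label{dfn:flat}
A subgroup $D$ of $P$ is \emph{$\cB$-flat} if one of the following holds:
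\begin{itemize}
\item[(a)] $D/(D\cap N)$ is cyclic;
\item[(b)] $D\not\leq M$, $D\cap M$ is abelian, and $D\cap N$ is a subgroup of order $p$ of $D^{\der}$;
\item[(c)] $D\leq M$, and some character of $D$ takes the value $c^{2}/b\in\Fp$ at every $g\in D$ having a fixed point in $\Omega$. Here $0/0:=0$.
\end{itemize}
\end{dfn}

The second source exists only for $p=7$. Let $\Gamma=\GL_{3}(\F_{2})$ act on the Fano plane, and let $I$ be the module of $\F_{7}$-valued functions of sum zero on its points. Fix a line $\ell$, and let $W\subset I$ consist of the functions supported on $\ell$. The two \emph{Fano groups} are
\[
G=M\rtimes\Gamma,\qquad H=W^{\perp}\rtimes\Gamma_{\ell},\qquad\text{where } M^{\vee}=I\text{ or }M^{\vee}=I/\{\text{constants}\}.
\]

The third source is Table \ref{tab}, whose notation is as follows. Suppose that $P$ is not regular on $\Omega$.
\begin{itemize}
\item Choose a $P$-invariant system $\cB$ of blocks of size $p$ whose kernel $N\triangleleft P$ has the largest possible order. Put $\ol P:=P/N$, and let $\nu$ be the number of distinct point stabilizers in $N$. The classes $\xi_{\cB}$ and $\eta_{\cB}$ are the pull-backs of the cocycles \eqref{eq:xieta}.
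\item We say that $P$ is of \emph{abelian type} if it has an intransitive abelian subgroup $M$ of index $p$, and that $P$ is \emph{small} if in addition $\#N\leq p^{2}$.
\item For $P$ of abelian type, let $\sigma\in P\setminus M$ and $W:=(M/(P\cap H))^{\vee}\subset M^{\vee}$. Let $\Pi$ be generated by the $p$-th powers of the elements of $P\setminus M$. Classes in $S(P)$ are represented by elements of $M^{\vee}$, as in Proposition \ref{prop:ab}.
\item Write $\Fp[P/M]=\Fp[t]/(t^{p})$ with $\sigma=\sum_{j<p}t^{j}/j!$. Put $R_{j}:=\Fp[t]/(t^{j})$ and $\epsilon:=\sum_{j=1}^{p-1}t^{j-1}/j!$, so that $\sigma-1=\epsilon t$.
\end{itemize}

\begin{table}[ht]
\caption{Transitive $p$-groups of degree $p^{3}$. Rows 5--9 are to hold for some choice of $\sigma$ and of the module isomorphism.}\label{tab}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{81mm}|p{35mm}|l}
 & $P$ & $S(P)$ & basis\\ \hline
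1& regular, and $\cong C_{p^{2}}\times C_{p}$, $E$, $(C_{p})^{3}$ & $\Z/p$, $(\Z/p)^{2}$, $(\Z/p)^{3}$ & \\ \hline
\multicolumn{4}{l}{\emph{$P$ is neither regular nor small}}\\ \hline
2& $\ol P\cong E$, $\nu=p$, and $P$ is not of abelian type & $(\Z/p)^{2}$ & $\xi_{\cB},\eta_{\cB}$\\
3& $\ol P\cong E_{0}$ or $E$, and $P$ is not in row 2 & $\Z/p$ & $\xi_{\cB}$\\ \hline
\multicolumn{4}{l}{\emph{$P$ is small}}\\ \hline
4& $W+\sigma^{i}W=M^{\vee}$ for $0<i<p$ & $(M/\Pi)^{\vee}/(\sigma-1)W$ & \\
5& $p\geq5$, $M^{\vee}=R_{4}$, $W=\la 1,\sigma\ra$, $\sigma^{p}=1$ & $\Z/p$ & $1$\\
6& $p\geq5$, $M^{\vee}=R_{4}\oplus R_{1}$, $W=\la(1,0),(t,1)\ra$, and the character $(1,0)$ kills $\sigma^{p}$ & $\Z/p$ & $(\epsilon,0)$\\
7& $p\geq5$, $M^{\vee}=R_{5}$, $W=\la 1,t+\gamma t^{3}\ra$, $-3\gamma\notin(\Fp^{\times})^{2}$ & $\Z/p$ & $\epsilon t^{3}$\\
8& $p=7$, $M^{\vee}=R_{5}$, $W=\la 1,t+\delta t^{4}\ra$, $\delta\neq0$, $\sigma^{7}=1$ & $\Z/7$ & $\epsilon(t^{3}+2\delta)$\\
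9& $p=7$, $M^{\vee}=R_{6}$, $W=\la 1,\sigma+\sigma^{2}\ra$, $\sigma^{7}=1$ & $\Z/7$ & $1$\\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{mth1}
Let $K/k$ be a separable extension of global fields of degree $p^{3}$. Let $D$ run through the decomposition groups of all places of $\wt K$.
\begin{enumerate}
\item Suppose that $P$ is not normal in $G$, and that $G$ is not a Fano group. If there is a special $\cB$ such that $P$ is not $\cB$-flat but every $P\cap D$ is $\cB$-flat, then $\Sha(K/k)\cong\Z/p$. Otherwise $\Sha(K/k)=1$.
\item Suppose that $P$ is normal in $G$. If $P$ is not in Table \ref{tab}, then $\Sha(K/k)=1$. If it is, then $\Sha(K/k)$ is dual to the group of $G$-invariant classes in $S(P)$ that satisfy the condition of Proposition \ref{prop:loc} on every $P\cap D$.
\item Suppose that $G$ is a Fano group. Then $S(P)\cong\Z/7$. If its generator satisfies the condition of Proposition \ref{prop:loc} \emph{(iv)} on every $P\cap D$, then $\Sha(K/k)\cong\Z/7$. Otherwise $\Sha(K/k)=1$.
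\end{enumerate}
\end{thm}

The action of $G$ in (ii) is written out in Remark \ref{rem:act}.

\begin{cor}\label{cor:list}
The groups that occur as $\Sha(K/k)$ in degree $p^{3}$ are $(\Z/p)^{j}$ for $0\leq j\leq 3$, together with $\Z/9$ when $p=3$.
\end{cor}

\begin{ex}\label{ex}
The group $\Fp^{3}\rtimes\{1+an+bn^{2}\mid a,b\in\Fp\}$, where $n$ is a nilpotent matrix of rank $2$, lies in row 2. The group $(\Z[\zeta_{3}]/9)\rtimes\la\zeta_{3}\ra$ with $H=\Z/9$ has degree $27$ and lies in row 4. It has $\Pi=1$ and $S(G)\cong\Z/9$. Compare the examples of degree $9\ell$, with $\ell\neq3$ prime, in \cite{OkiA}.
\end{ex}

Next, let $T_{K/k}$ be the norm one torus, $X$ a smooth compactification of it, and $\ol X$ the base change to a separable closure. Over any field $k$ one has $H^{1}(k,\Pic(\ol X))\cong S(G)$ (\cite{CS}, \cite{BP}). This invariant is therefore computed by the following.

\begin{thm}[Theorems \ref{thm:pgp} and \ref{thm:gen}]\label{mth2}
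Let $G$ be a transitive group of degree $p^{3}$.
\begin{enumerate}
\item The group $S(P)$ is given by Table \ref{tab}, and is zero if $P$ is not listed there.
\item If $P$ is normal in $G$, then $S(G)\cong S(P)^{G}$.
\item If $G$ is a Fano group, then $S(G)\cong S(P)\cong\Z/7$.
\item In every other case, $S(G)$ is zero or is generated by $\xi_{\cB}$ for some special $\cB$.
\end{enumerate}
\end{thm}

Over a global field, the defect of weak approximation for $T_{K/k}$ is dual to $S(G)/S_{\cD}(G)$. So it too is determined by Theorems \ref{mth1} and \ref{mth2}.

Two of our steps work in every degree $p^{n}$, and together they compute $S(G)$ for all primitive groups of such degree (Theorem \ref{thm:pn}). We do not solve the imprimitive case for $n\geq4$.

We now outline the proof of Theorem \ref{mth2}. As in the theory of Drakokhrust (\cite{Dra}; see also \cite{MN}, \cite{OkiB}), we describe a class by a central extension of $G$ and characters of the point stabilizers.

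\textbf{Case 1: $G$ is a $p$-group.} If $P$ is neither regular nor small, a commutator argument shows that all classes are inflated from $\ol P$. If $P$ is small, a class is a configuration of $p$ pairwise incident cosets of order $p^{2}$, permuted cyclically by $\sigma$. These configurations give rows 4--9. Families of pairwise incident planes are a classical subject going back to Morin, and the seven planes behind the Fano groups appear in the work of O'Grady (\cite{OG}).

\textbf{Case 2: General case.} A Frattini argument shows that classes descend to a subfield as soon as $G$ has a suitable normal subgroup which is not a $p$-group. What remains, when $P$ is not normal, is a configuration as in Case 1 with a non-solvable symmetry group. This turns out to be the Fano configuration. The classification of finite simple groups enters here, through a theorem of Guralnick.

\begin{oftp}
Section \ref{sec:tr} collects facts on permutation groups. Section \ref{sec:ch} sets up the description of $S(G)$ by central extensions. Sections \ref{sec:pg} and \ref{sec:ge} carry out Cases 1 and 2. Section \ref{sec:ap} treats decomposition groups and completes the proofs.
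\end{oftp}

\begin{nota}
\leavevmode
\begin{itemize}
\item $\Lambda:=\Q_{p}/\Z_{p}$, whose $p$-torsion we identify with $\Fp$. For a finite group $G$, we put $G^{\vee}:=\Hom(G,\Lambda)$ and call its elements characters.
\item $G^{\der}$, $Z(G)$ and $G_{\omega}$ denote the derived subgroup, the center and the stabilizer of a point $\omega$.
\item Transitive groups are faithful. In degree $p^{n}$, their $p$-Sylow subgroups are transitive, and their subnormal subgroups have orbits of $p$-power length. In particular they have no non-trivial normal subgroup of order prime to $p$.
\end{itemize}
\end{nota}

\section{Transitive groups of prime power degree}\label{sec:tr}

For $0\leq n\leq p$, let $V_{n}$ be the space of polynomial functions $\Fp\to\Fp$ of degree less than $n$. These are the only translation-invariant subspaces of $\Map(\Fp,\Fp)$.

We recall the standard description of a transitive $p$-group $Q$ of degree $p^{2}$ (cf.~\cite{DW}). Take a system of $p$ blocks, labelled by $x\in\Fp$ so that $Q$ acts on the labels by translations. The blocks are the orbits of a central element of order $p$, and the kernel acts on each block by powers of that element. Hence the kernel is $V_{n}$ for some $n\geq1$, where $f$ shifts the $i$-th block by $f(i)$. In particular $\#Q=p^{n+1}$. If $n\leq2$, then either $Q$ has exponent $p^{2}$, or $Q$ is $E_{0}$ or $E$ for a suitable second coordinate $y$.

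\begin{lem}\label{lem:norm}
Let $Q$ be an imprimitive transitive group of degree $p^{2}$ with a $p$-Sylow subgroup of order $p^{3}$. Then this subgroup is normal.
\end{lem}

\begin{proof}
The kernel $Q'$ of the action on $p$ blocks has $p$-Sylow subgroup $V_{2}$. Let $Q_{i}\triangleleft Q'$ be the pointwise stabilizer of the $i$-th block. Its $p$-Sylow subgroup is $\{f\mid f(i)=0\}$. For $i\neq j$, the subnormal subgroup $Q_{i}\cap Q_{j}$ has order prime to $p$, so it is trivial. Thus $Q_{i}$ and $Q_{j}$ commute, and both are faithful and transitive on a third block. Hence they have order $p$, and $V_{2}=Q_{i}Q_{j}$ is normal in $Q$.

The centralizer of $V_{2}$ preserves each block and acts on it by translations, so it equals $V_{2}$. The group $Q$ permutes the $p$ lines $Q_{i}$ of $V_{2}$ and fixes the remaining one. So $Q/V_{2}$ embeds in a Borel subgroup of $\GL_{2}(\Fp)$, whose $p$-Sylow subgroup is normal.
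\end{proof}

The next argument is familiar from proofs of Burnside's theorem on groups of prime degree.

\begin{lem}\label{lem:burn}
A permutation $\pi$ of $\Fp$ that preserves $V_{n}$ for some $2\leq n\leq p-2$ is affine.
\end{lem}

\begin{proof}
The orthogonal complement of $V_{n}$ is $V_{p-n}$, so we may assume $n\leq(p-1)/2$. As a polynomial, $\pi$ has degree $d<n$. Suppose $d\geq2$, and let $j$ be minimal with $jd\geq n$. Then $j<n$ and $jd<p$, so $\pi(x)^{j}\notin V_{n}$. This is a contradiction.
\end{proof}

\begin{prop}[{\cite[Theorem 1]{Gur}}]\label{prop:gur}
Let $\Sigma$ be a non-abelian finite simple group, and $\Sigma_{0}$ a subgroup of index $p^{a}>1$. Then one of the following holds:
\begin{itemize}
\item[(a)] $\Sigma=\fA_{p^{a}}$ and $\Sigma_{0}=\fA_{p^{a}-1}$;
\item[(b)] $\Sigma=\PSL_{d}(\F_{q})$ with $d$ prime, $\Sigma_{0}$ is the stabilizer of a line or a hyperplane, and $p^{a}=(q^{d}-1)/(q-1)$;
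\item[(c)] $\Sigma=\PSL_{2}(\F_{11})$ and $\Sigma_{0}=\fA_{5}$;
\item[(d)] $(\Sigma,\Sigma_{0})=(M_{11},M_{10})$ or $(M_{23},M_{22})$;
\item[(e)] $\Sigma=\PSU_{4}(2)$ and $\Sigma_{0}=(C_{2})^{4}\rtimes\fA_{5}$, of index $27$.
\end{itemize}
\end{prop}

\begin{lem}\label{lem:simple}
Let $G$ be a transitive group of degree $p^{n}$, and $L$ a non-abelian minimal normal subgroup.
\begin{enumerate}
\item We have $H^{2}(L,\Lambda)=0$, and $L_{\omega}^{\vee}=0$ for every point $\omega$.
\item There is $U\leq L$ such that $G=LN_{G}(U)$ and $U$ fixes exactly one point of each $L$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma_{1},\dots,\Sigma_{s}$ be the simple factors of $L$. Each $\Sigma_{i}\cap L_{\omega}$ has $p$-power index in $\Sigma_{i}$, so it is self-normalizing by Proposition \ref{prop:gur}. Hence $L_{\omega}=\prod_{i}(\Sigma_{i}\cap L_{\omega})$, and every $L$-orbit is a product of $\Sigma_{i}$-orbits.

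(i): It suffices to check $H^{2}(\Sigma,\Lambda)=0$ and $\Sigma_{0}^{\vee}=0$ for the listed pairs. In (b) we have $p\nmid q-1$, since otherwise $p^{a}$ would divide $d$. So $q$ has order $d$ modulo $p$. Consequently, in (b), (c) and (d), the $p$-Sylow subgroups of $\Sigma$ are cyclic and $p\nmid\#\Sigma_{0}$. In (a) and (e), the Schur multiplier has order $2$, or $6$ for $\fA_{7}$, where $p=7$. Moreover $\Sigma_{0}$ is perfect there, except for $\fA_{4}$, where $p=5$.

(ii): Put $U:=\prod_{i}U_{i}$, where $U_{i}\leq\Sigma_{i}$ is a Borel subgroup in (b), a $5$-Sylow subgroup in (c), and $\Sigma_{0}$ otherwise. The conjugacy class of $U_{i}$ is stable under automorphisms, and $U_{i}$ fixes exactly one point in each listed action. The Frattini argument gives $G=LN_{G}(U)$.
\end{proof}

Note that $\GL_{2}(\Fp)$ has no non-abelian simple subgroup, because the only involution of $\SL_{2}(\Fp)$ is central.

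\begin{lem}\label{lem:lift}
Let $G$ be a transitive group of degree $p^{n}$ whose minimal normal subgroups are abelian. Let $A\triangleleft G$ be an abelian $p$-group of rank at most $2$ such that $G/A$ is faithful on the set of $A$-orbits. Then the minimal normal subgroups of $G/A$ are abelian.
\end{lem}

\begin{proof}
A non-abelian one, say $L$, acts trivially on $A/A^{p}$, and hence on $A$. Since $L$ is perfect, Lemma \ref{lem:simple} (i) gives $H^{2}(L,A)=0$. So its preimage in $G$ is $A\times L$, whose derived subgroup is a non-abelian minimal normal subgroup of $G$.
\end{proof}

\section{Chevalley modules and central extensions}\label{sec:ch}

\subsection{General facts}

Let $G$ be a finite group and $\Omega$ a non-empty finite $G$-set. Put $F_{\Omega}:=\Map(\Omega,\Lambda)/\Lambda$. Then $H^{1}(G,F_{\Omega})$ is the $p$-primary part of $H^{2}(G,J_{\Omega})$. Shapiro's lemma gives an exact sequence
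\begin{equation}\label{eq:long}
G^{\vee}\to\bigoplus_{\omega}G_{\omega}^{\vee}\to H^{1}(G,F_{\Omega})\to H^{2}(G,\Lambda)\to\bigoplus_{\omega}H^{2}(G_{\omega},\Lambda),
\end{equation}
where $\omega$ runs through representatives of the orbits.

Let $S(G,\Omega)\subset H^{1}(G,F_{\Omega})$ consist of the classes that vanish on all cyclic subgroups. Both the vanishing of a class and its membership in $S(G,\Omega)$ can be tested on a $p$-Sylow subgroup. If $G$ is transitive of $p$-power degree, then $S(G,\Omega)=S(G)$. Indeed, a Sylow subgroup for another prime fixes a point, so $J_{\Omega}$ is a permutation lattice for it. In degree $1$ or $p$ we have $S(G)=0$, as the $p$-Sylow subgroups are cyclic.

We write cocycles in the form $\phi_{gh}=\phi_{g}\circ h+\phi_{h}$. Let $\phi$ represent $\alpha\in H^{1}(G,F_{\Omega})$. The pairs $(g,f)$, where $f\colon\Omega\to\Lambda$ lifts $\phi_{g}$, form a group $\wt G$ under $(g,f)(h,f')=(gh,f\circ h+f')$. It is a central extension of $G$ by $\Lambda$, whose class is the image of $\alpha$ in $H^{2}(G,\Lambda)$.

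Write $\wt D$ for the preimage of a subgroup $D$. A \emph{retraction} of $\wt D$ is a homomorphism $\wt D\to\Lambda$ that is the identity on $\Lambda$. Each point gives a retraction
\[
\chi_{\omega}\colon\wt G_{\omega}\to\Lambda;\quad(g,f)\mapsto f(\omega),
\]
and the family $(\chi_{\omega})$ is compatible with conjugation. Conversely, a central extension with such a family defines a class, by inducing the $\chi_{\omega}$ to a monomial action. Addition of classes corresponds to the Baer sum.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The class $\alpha$ vanishes on $D$ if and only if some retraction of $\wt D$ agrees with $\chi_{\omega}$ on $\wt D_{\omega}$ for all $\omega$.
\item We have $\alpha\in S(G,\Omega)$ if and only if each $\phi_{g}$ is constant on the fixed points of $g$. Equivalently, $\chi_{\omega}=\chi_{\omega'}$ on $\wt G_{\omega}\cap\wt G_{\omega'}$ for all $\omega,\omega'$.
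\item Let $\alpha\in S(G,\Omega)$. If $g$ and $h$ commute and $g$ has a fixed point, then their lifts to $\wt G$ commute.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Vanishing means that, for some function $F$, the difference $\psi(g,f):=f-(F\circ g-F)$ is constant for all $(g,f)\in\wt D$. Then $\psi$ is a retraction as required. Conversely, given $\psi$, define $F(g\omega):=f(\omega)-\psi(g,f)$ for orbit representatives $\omega$.

(ii): Necessity follows from (i). For sufficiency, let $D$ be a cyclic $p$-subgroup. Its point stabilizers are nested, $\wt D$ is abelian, and $\Lambda$ is divisible. So the retraction of the largest stabilizer extends to $\wt D$, and (i) applies.

(iii): If $g$ fixes $\omega$, it fixes $h\omega$. Hence $\chi_{\omega}(\wt g)=\chi_{h\omega}(\wt g)=\chi_{\omega}(\wt h^{-1}\wt g\wt h)$. So $\chi_{\omega}$ kills the commutator, which lies in $\Lambda$.
\end{proof}

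By (ii), $S(G,\Omega)$ depends only on the permutation group induced by $G$.

\begin{lem}\label{lem:inf}
Let $N\triangleleft G$, and let $\cB$ be the set of $N$-orbits. Assume that $N^{\vee}=0$, or that $N$ is generated by its point stabilizers.
\begin{enumerate}
\item Inflation maps $H^{1}(G/N,F_{\cB})$ isomorphically onto the group of classes in $H^{1}(G,F_{\Omega})$ that vanish on $N$.
\item Suppose that $U\leq N$ fixes exactly one point of each $N$-orbit, and that $G=NN_{G}(U)$. If $\beta$ inflates into $S(G,\Omega)$, then $\beta\in S(G/N,\cB)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): If $F\circ n-F$ is constant for all $n\in N$, these constants form a character of $N$ that kills all point stabilizers. So they vanish, and $F_{\Omega}^{N}=F_{\cB}$. Now use the inflation--restriction sequence.

(ii): Every element of $G/N$ has a representative $g\in N_{G}(U)$. In each orbit that it preserves, $g$ fixes the fixed point of $U$. Apply Lemma \ref{lem:basic} (ii).
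\end{proof}

\begin{lem}\label{lem:abel}
Let $A$ be an abelian $p$-group acting faithfully on $\Omega$. Choose a point $\omega_{i}$ in each orbit, and put $W_{i}:=(A/A_{\omega_{i}})^{\vee}\subset A^{\vee}$. Let $\alpha\in H^{1}(A,F_{\Omega})$.
\begin{enumerate}
\item If $\alpha\in S(A,\Omega)$ and $\bigcap_{i}W_{i}$ is cyclic, then $\wt A$ is abelian.
\item Suppose that $\wt A$ is abelian. Its retractions form a torsor $\cA$ under $A^{\vee}$, and those extending $\chi_{\omega_{i}}$ form a coset $\cA_{i}$ of $W_{i}$. We have $\alpha\in S(A,\Omega)$ if and only if the $\cA_{i}$ meet pairwise, and $\alpha=0$ if and only if they have a common point.
\item If all orbits have length $p$ and $\#A\geq p^{3}$, then $S(A,\Omega)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic} (iii), the commutator pairing factors through the quotient of $A$ by all its point stabilizers. This quotient is dual to $\bigcap_{i}W_{i}$, which gives (i). Assertion (ii) restates Lemma \ref{lem:basic} (i) and (ii), since $\Lambda$ is divisible. In (iii), the $\cA_{i}$ are pairwise incident affine lines whose directions span $A^{\vee}$. They are not coplanar, so they are concurrent.
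\end{proof}

Assertion (iii) is known from the work \cite{BLP} on multinorm equations, and is used in \cite{OkiA}.

\subsection{Groups of prime power degree}

Let $\Alt(V)$ denote the group of alternating pairings $V\times V\to\Lambda$. The group $\Sha^{1}_{\omega}$ below is the first local cohomology group studied in \cite{DZ}.

\begin{thm}\label{thm:pn}
Let $G$ be a transitive group of degree $p^{n}$.
\begin{enumerate}
\item If $L$ is a non-abelian minimal normal subgroup, then the pull-back $S(G,L\backslash\Omega)\to S(G)$ is an isomorphism.
\item If $G=V\rtimes H$ with $V$ abelian and regular, then $S(G)\cong\Alt(V)^{H}\oplus\Sha^{1}_{\omega}(H,V^{\vee})$.
\end{enumerate}
In particular, a primitive $G$ either has $S(G)=0$ or is covered by \emph{(ii)}.
\end{thm}

\begin{proof}
(i): We have $H^{1}(L,F_{\Omega})=0$ by \eqref{eq:long} and Lemma \ref{lem:simple} (i). Apply Lemmas \ref{lem:simple} (ii) and \ref{lem:inf}.

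(ii): Identify $\Omega$ with $V$. Then $F_{\Omega}^{V}=V^{\vee}$ and $H^{1}(V,F_{\Omega})\cong H^{2}(V,\Lambda)\cong\Alt(V)$. So there is an exact sequence
\[
0\to H^{1}(H,V^{\vee})\to H^{1}(G,F_{\Omega})\to\Alt(V)^{H}.
\]
For $e\in\Alt(V)^{H}$ and $g\colon v\mapsto hv+w$, put
\begin{equation}\label{eq:area}
\phi_{g}(v):=\tfrac12e(hv,w).
\end{equation}
This is a cocycle whose commutator pairing on $V$ is $\pm e$. If $g$ fixes $v$ and $v+d$, then $hd=d$ and $e(d,w)=e(d,v-hv)=0$. So its class lies in $S(G)$, and we obtain a section.

Finally, a cocycle $\phi\colon H\to V^{\vee}$ inflates into $S(G)$ if and only if each $\phi_{h}$ kills $V^{h}$. This means $\phi_{h}\in V^{\vee}\circ(h-1)$, that is, $\phi$ is a coboundary on $\la h\ra$.
\end{proof}

For $V=\Fp^{2}$ and $e=\det$, we denote the class of \eqref{eq:area} by $\xi$. It is the generator in Theorem \ref{thm:oki} used to define $\xi_{\cB}$. On $E$, direct computation gives the cocycles
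\begin{equation}\label{eq:xieta}
\xi_{g}(x,y)=\tfrac12bx^{2}+cx,\qquad\eta_{g}(x,y)=by+\tfrac12b^{2}x.
\end{equation}
The first differs from \eqref{eq:area} by the coboundary of $xy/2$. For a linear combination $\beta$ of them, the image in $H^{2}(E,\Lambda)$ is represented by $(g,h)\mapsto\beta_{g}(h(0,0))$.

\begin{lem}[cf.~\cite{HY}, \cite{OkiB}]\label{lem:sq}
Let $Q$ be a transitive $p$-group of degree $p^{2}$ on a set $\cB$.
\begin{enumerate}
\item If $\#Q\leq p^{3}$, then $H^{1}(Q,F_{\cB})\cong H^{2}(Q,\Lambda)$. This group has $\Fp$-basis $\xi$ if $Q=E_{0}$, has $\Fp$-basis $\xi,\eta$ if $Q=E$, and is zero otherwise.
\item The class $\xi$ is non-zero on every transitive subgroup of $E$. An element of $H^{2}(E,\Lambda)$ vanishes in $H^{2}(V_{2},\Lambda)$ if and only if it is a multiple of $\xi$.
\item We have $S(Q)=\la\xi\ra$ if $Q$ is $E_{0}$ or $E$, and $S(Q)=0$ otherwise.
\end{enumerate}
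\end{lem}

\begin{proof}
If $\#Q\leq p^{3}$, a point stabilizer is cyclic and meets $Q^{\der}$ trivially. So \eqref{eq:long} gives the isomorphism in (i). The Schur multipliers are $\Z/p$, $(\Z/p)^{2}$ and $0$ respectively (\cite[Theorem 3.3.6]{Kar} for the non-abelian groups).

For $\xi$, lifts of $(a,b,c)$ and of the central element $(0,0,1)$ have commutator $\pm a$. For $\eta$, lifts of $(0,1,0)$ and $(0,0,1)$ have commutator $\pm1$. This proves (i) and (ii). It also gives $\eta\notin S(E)$, by Lemma \ref{lem:basic} (iii).

If $\#Q\geq p^{4}$, Lemmas \ref{lem:abel} (iii) and \ref{lem:inf} (i) embed $S(Q)$ in $H^{1}(C_{p},F_{\Fp})\cong H^{2}(C_{p},\Lambda)=0$.
\end{proof}

\begin{lem}\label{lem:cent}
Let $D$ be a transitive $p$-group of degree $p^{3}$. Suppose that it induces a subgroup $\ol D$ of $E$ on a system of blocks of size $p$, with kernel $N$ of order $p$. Let $\tau\in H^{2}(\ol D,\Lambda)$ be the class of the extension $D$, for some embedding $N\hookrightarrow\Lambda$.

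Then $H^{1}(D,F_{\Omega})\to H^{2}(D,\Lambda)$ is injective, and $\tau$ generates the kernel of $H^{2}(\ol D,\Lambda)\to H^{2}(D,\Lambda)$. Moreover $\tau\neq0$ if and only if $N\leq D^{\der}$.
\end{lem}

\begin{proof}
The group $D_{\omega}$ embeds in $\ol D$ and meets $D^{\der}$ trivially. So injectivity follows from \eqref{eq:long}. The rest is the five-term exact sequence.
\end{proof}

\section{Second cohomology groups: The case of $p$-groups}\label{sec:pg}

In this section, $P$ is a transitive $p$-group of degree $p^{3}$.

\subsection{Blocks of size $p$}

Let $\cB$ be any system of blocks of size $p$ with kernel $N\neq1$, and put $\ol P:=P/N$. The group $N$ is elementary abelian. We have $N\cap Z(P)=\la z\ra$, where $z$ has order $p$ and its orbits are the blocks.

An element $g$ of the stabilizer $P_{B}$ acts on $B$ as $z^{\lambda_{B}(g)}$, for a homomorphism $\lambda_{B}\colon P_{B}\to\Fp$. Write $B\sim B'$ if $\lambda_{B}=\lambda_{B'}$ on $N$. This means that the two blocks give the same point stabilizer in $N$. If $B\not\sim B'$, then $\lambda_{B}$ and $\lambda_{B'}$ are linearly independent on $N$, as both take the value $1$ at $z$.

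The number $\nu$ of classes is $1$, $p$ or $p^{2}$. It is $1$ exactly when $\#N=p$, and it is $p$ if $\#N=p^{2}$. If $\#N\geq p^{2}$, then $N$ is generated by its point stabilizers, so Lemma \ref{lem:inf} (i) applies.

When $\nu\leq p$, we fix a $P$-invariant partition $\cX=\Fp$ of $\cB$ into $p$ parts, each consisting of equivalent blocks. Let $M$ be the kernel of $P$ on $\cX$, and let $\sigma\in P$ act as $i\mapsto i+1$. Then
\[
N\leq Z(M),\qquad M/N=V_{n}\quad\text{for some }n\geq1.
\]
For a block $B$ over $i\in\cX$, we write $\lambda_{i}$ for $\lambda_{B}|_{N}$. Any element of $V_{n}$ having a zero lifts to an element of $M$ having a fixed point. If $M$ is non-abelian, then $n\geq2$.

\begin{prop}\label{prop:blocks}
Assume $\#N\geq p^{2}$, and let $\beta\in H^{1}(\ol P,F_{\cB})$.
\begin{enumerate}
\item If $\nu=p$, $n=2$ and $M$ is non-abelian, then $\beta$ inflates into $S(P)$.
\item In all other cases, $\beta$ inflates into $S(P)$ if and only if $\beta\in S(\ol P)$.
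\end{enumerate}
\end{prop}

\begin{proof}
(i): It suffices to show that the fixed points of any $g\in P\setminus N$ lie in one block. Suppose that $g$ fixes $\omega$. Then $g\in M$, and its image in $V_{2}$ has exactly one zero.

Let $e\in M$ lift $1\in V_{2}$. Since $M=\la e,g\ra N$, the commutator $[g,e]\in N$ generates $M^{\der}$. Thus $M^{\der}$ has order $p$, so it is central in $P$ and semiregular. A fixed point of $g$ in another block has the form $e^{j}z^{j'}\omega$ with $p\nmid j$. Then $g^{-1}e^{-j}ge^{j}$ is a non-trivial element of $M^{\der}$ fixing $\omega$, which is impossible.

(ii): Suppose that $\beta$ inflates into $S(P)$. If $g$ fixes blocks $B\not\sim B'$, then some element of $gN$ fixes both pointwise. Hence $\beta_{g}(B)=\beta_{g}(B')$. This settles the case $\nu=p^{2}$.

Now let $\nu=p$ and $B\sim B'$, say over $0\in\cX$. Both blocks have stabilizer $V':=\{f\in V_{n}\mid f(0)=0\}$ in $\ol P$, and $d(f):=\beta_{f}(B)-\beta_{f}(B')$ is a homomorphism on $V'$. If $f$ has a second zero, comparison with a block over that zero gives $d(f)=0$. Such $f$ generate $V'$ unless $n=2$.

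If $n=2$, then $M$ is abelian. A lift of $f$ fixing a point of $B$ then fixes its whole $M$-orbit, and again $d(f)=0$.
\end{proof}

\begin{lem}\label{lem:z}
Assume that $\nu\leq p$ and that $M$ is non-abelian. For every $\alpha\in S(P)$, the lifts of $z$ are central in $\wt P$. Moreover, if $\#N=p$, then $n=2$.
\end{lem}

\begin{proof}
The group $M$ is generated by $z$ and by elements having fixed points, and $N=\la z\ra N_{\omega}$. So $\wt N$ is central in $\wt M$, by Lemma \ref{lem:basic} (iii). Commutators in $\wt M$ therefore define a $P$-equivariant alternating biadditive map
\[
\kappa\colon V_{n}\times V_{n}\to\wt N.
\]
Let $\ol\kappa$ be its projection to $N$. The forms $\lambda_{i}\circ\ol\kappa$ are conjugate, hence all non-zero. The hyperplane $\{f\mid f(i)=0\}$ is isotropic for $\lambda_{i}\circ\ol\kappa$, because $\lambda_{B}$ is a homomorphism on $P_{B}$. Since $V_{n}$ is spanned by this hyperplane and $1$, the map $\ol\kappa(1,\cdot)$ is non-trivial.

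Let $j$ be minimal with $\ol\kappa(1,x^{j})\neq1$. For $0<j'<j$, Lemma \ref{lem:basic} (iii) gives $\kappa(1,x^{j'})=1$. So $\sigma$ fixes $\kappa(1,x^{j})$, which is therefore central in $\wt P$. Its image generates $N\cap Z(P)=\la z\ra$. This proves the first assertion.

If $\#N=p$, all the forms $\lambda_{i}\circ\ol\kappa$ coincide. A non-zero alternating form with an isotropic hyperplane has rank $2$, and its radical lies in that hyperplane. Our $p$ hyperplanes have trivial intersection, so $n=2$.
\end{proof}

\begin{prop}\label{prop:big}
Assume either that $\#N\geq p^{3}$, or that $\#N\leq p^{2}$ and $M$ is non-abelian. Then $S(P)=0$ unless $\ol P$ is $E_{0}$ or $E$. For these two groups, $S(P)$ has $\Fp$-basis $\xi_{\cB},\eta_{\cB}$ if $\nu=p$ and $M$ is non-abelian, and $\Fp$-basis $\xi_{\cB}$ otherwise.
\end{prop}

\begin{proof}
\emph{Case 1.~$\#N\geq p^{2}$.} By Lemmas \ref{lem:inf} (i) and \ref{lem:sq} and Proposition \ref{prop:blocks}, it suffices to show that every $\alpha\in S(P)$ vanishes on $N$. For $\#N\geq p^{3}$, this is Lemma \ref{lem:abel} (iii).

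Let $\#N=p^{2}$, and apply Lemma \ref{lem:abel} to $N$. We get lines $\cA_{i}=\sigma^{i}\cA_{0}$ of direction $\lambda_{i}$, for $i\in\cX$. Take $a\in\cA_{0}$. By Lemma \ref{lem:z}, the character $\sigma a-a$ kills $z$. So it is a multiple of $\lambda_{1}-\lambda_{0}=(\sigma-1)\lambda_{0}$. Hence $\cA_{0}$ contains a $\sigma$-fixed point, and this point lies on every $\cA_{i}$.

\emph{Case 2.~$\#N=p$.} Here $n=2$. The class $\tau\in H^{2}(\ol P,\Lambda)$ of the extension $P$ is non-zero on $V_{2}$. By Lemma \ref{lem:sq}, we have $\ol P=E$, and $\xi,\tau$ form a basis of $H^{2}(E,\Lambda)$.

Let $\alpha\in S(P)$. Since $\wt N\cong N\times\Lambda$ is central in $\wt P$, the image of $\alpha$ in $H^{2}(P,\Lambda)$ is inflated from $\ol P$. Lemma \ref{lem:cent} now shows that $\alpha$ is a multiple of $\xi_{\cB}$, and that $\xi_{\cB}\neq0$.
\end{proof}

\subsection{Groups of abelian type}

Now let $P$ be non-regular and of abelian type, with $M$, $\sigma$ and $W$ as in the introduction. Write $\#M=p^{r}$, so that $r\geq3$. The group $W$ has order $p^{2}$ and generates $M^{\vee}$ under $\sigma$. For $m\in M^{\vee}$, put
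\[
m_{i}:=(1+\sigma+\dots+\sigma^{i-1})m.
\]

\begin{prop}\label{prop:ab}
The group $S(P)$ is isomorphic to
\[
\{m\in M^{\vee}\mid m_{p}=0,\ m(\sigma^{p})=0,\ m_{i}\in W+\sigma^{i}W\ (0<i<p)\}\big/(\sigma-1)W.
\]
Every class has a representative in $W$.
\end{prop}

\begin{proof}
Let $\alpha\in S(P)$. Since $W$ is not $\sigma$-stable, $\wt M$ is abelian by Lemma \ref{lem:abel} (i). So $P/M$ acts on $\cA$, and $\cA_{i}=\sigma^{i}\cA_{0}$. Choose $a\in\cA_{0}$ and put $m:=\sigma a-a$. Then
\begin{equation}\label{eq:planes}
\cA_{i}=a+m_{i}+\sigma^{i}W.
\end{equation}
The three conditions hold because $\sigma^{p}a=a$, a lift of $\sigma$ commutes with its own $p$-th power, and $\cA_{0}$ meets $\cA_{i}$. Taking $a\in\cA_{0}\cap\cA_{-1}$ gives $m\in W$.

The element $m$ is well defined modulo $(\sigma-1)W$, and is additive in $\alpha$. It lies in $(\sigma-1)W$ if and only if $\cA_{0}$ has a $\sigma$-fixed point. A retraction of $\wt M$ extends to $\wt P$ exactly when it is $\sigma$-fixed, so this is equivalent to $\alpha=0$.

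Conversely, let $m$ satisfy the conditions. Lift conjugation by $\sigma$ to $M\times\Lambda$ so that the second projection $a$ is sent to $a+m$. This automorphism has order dividing $p$ and fixes $(\sigma^{p},0)$. Hence it defines a cyclic extension $\wt P$ of $M\times\Lambda$, which is a central extension of $P$. The restriction of $a$ to $\wt{P\cap H}$ defines a class, and this class lies in $S(P)$ by \eqref{eq:planes}.
\end{proof}

\begin{prop}\label{prop:small}
If $P$ is small, then $S(P)$ is given by rows 4--9 of Table \ref{tab}, and is zero if none of them applies. In row 4, the following hold.
\begin{enumerate}
\item If $W$ is cyclic, then $S(P)$ is cyclic of order $p^{2}/\exp(\Pi)$. Here $\Pi=1$ forces $p=3$.
\item Otherwise $S(P)$ is elementary abelian of rank at most $2$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions $m_{p}=0$ and $m(\sigma^{p})=0$ together say that $m$ kills $\Pi$. This gives the formula in row 4.

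An element $y\in W$ of order $p$ defines a system of blocks of size $p$, with block stabilizer $\ker y$. Its kernel is the annihilator of the submodule generated by $y$. Since $P$ is small,
\begin{equation}\label{eq:small}
\text{every $y\in W$ of order $p$ generates a submodule of index at most $p^{2}$ in $M^{\vee}$.}
\end{equation}

\emph{Case 1.~$W$ is cyclic.} By \eqref{eq:small}, and since $M^{\vee}\neq W$, the group $M^{\vee}/pM^{\vee}$ has order $p^{2}$. The image of $W$ in it is not stable under $\sigma^{i}$ for $0<i<p$. So we are in row 4.

If $w$ and $\sigma w$ both lie in $W$, then $\la w\ra$ is $\sigma$-stable. It then has order at most $p$, and $\sigma w=w$. Hence $W\cap(\sigma-1)W=0$ and $S(P)\cong W\cap(M/\Pi)^{\vee}$. As $\Pi$ is normal in $P$, the group $p^{j}W$ kills $\Pi$ exactly when $\exp(\Pi)$ divides $p^{j}$. This gives the order.

If $\Pi=1$, then $M^{\vee}$ is a quotient of $\Z[\zeta_{p}]$ of exponent $p^{2}$. Its rank is then $p-1$, so $p=3$.

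In the remaining cases, $W$ and $M$ are elementary abelian.

\emph{Case 2.~$r\leq4$.} If $r=3$, we are in row 4, with $(\sigma-1)W\neq0$. If $r=4$ and $W\cap\sigma^{i}W=0$ for $0<i<p$, we are in row 4, with $\dim(\sigma-1)W=2$. This gives (ii).

Otherwise $r=4$, and after replacing $\sigma$ by a power we have $w,\sigma w\in W$ for some $w\neq0$. They are independent by \eqref{eq:small}. So $M^{\vee}=R_{4}$, $W=\la1,\sigma\ra$ and $p\geq5$. Any four distinct powers of $\sigma$ form a basis of $R_{4}$, by the Vandermonde determinant. Thus only $i=1$ and $i=p-1$ impose a condition, namely $m\in\la1,\sigma,\sigma^{2}\ra$. Modulo $(\sigma-1)W$, this leaves the multiples of $1$. The generator $1$ of $M^{\vee}$ kills the central element $\sigma^{p}$ only if $\sigma^{p}=1$. This is row 5.

From now on $r\geq5$. If $p=3$, a representative $m\in W$ satisfies $t^{2}m=m_{3}=0$, so $m=0$ by \eqref{eq:small}. We may therefore assume $p\geq5$.

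\emph{Case 3.~$r=5$.} Write $m=\epsilon\mu$. Then $\mu$ is taken modulo $tW$, and must satisfy $t^{p-1}\mu=0$ and $\mu(\sigma^{p})=0$. The expansion of $\tanh(it/2)$ gives
\[
\frac{\sigma^{i}-1}{\sigma^{i}+1}=\frac{i}{2}\,t\theta,\qquad\frac{m_{i}}{\sigma^{i}+1}=\frac i2\,\theta\mu,\qquad\text{where }\ \theta:=1-ut^{2}+\tfrac65u^{2}t^{4},\quad u:=\frac{i^{2}}{12}.
\]
For $p=5$ the last term of $\theta$ is to be omitted, since $t^{5}=0$ and $t^{4}\mu=0$. As $W+\sigma^{i}W=(\sigma^{i}+1)W+(\sigma^{i}-1)W$, the incidence conditions become
\begin{equation}\label{eq:theta}
\theta\mu\in W+t\theta W\quad\text{for all $(p-1)/2$ values of $u$.}
\end{equation}
By \eqref{eq:small}, $t^{2}$ is injective on $W$. Since $M^{\vee}$ has two generators, it is $R_{4}\oplus R_{1}$ or $R_{5}$. In the second case we may write $W=\la1,\varphi\ra$, where $\varphi$ has $t$-adic valuation $1$ or $2$.

\emph{Case 3-1.~$M^{\vee}\cong R_{4}\oplus R_{1}$.} Choose a basis $e,y$ of $W$ with $t^{3}e\neq0$ and $t^{3}y=0$. After scaling $y$, we have $ty=(t^{2}+\gamma t^{3})e$. Replacing $e$ by $e+\gamma y$ gives $ty=t^{2}e$. So we may take $e=(1,0)$ and $y=(t,1)$. Then
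\[
tW=\la te,t^{2}e\ra,\qquad W+t\theta W=\la e,\ y,\ te-ut^{3}e,\ t^{2}e\ra.
\]
For $\mu=\mu_{0}e+\mu_{1}y+\mu_{3}t^{3}e$, condition \eqref{eq:theta} reads $\mu_{3}=u\mu_{1}$. Since $u$ takes at least two values, this means $\mu_{1}=\mu_{3}=0$. We obtain row 6.

\emph{Case 3-2.~$\varphi=t^{2}+\gamma t^{3}+\delta t^{4}$.} Modulo $tW$, we may take $\mu=\mu_{0}+\mu_{2}t^{2}+\mu_{4}t^{4}$, with $\mu_{0}=0$ if $p=5$. The even elements of $W+t\theta W$ are spanned by $1$ and $t^{2}+(\delta-\gamma^{2})t^{4}$. So \eqref{eq:theta} reads
\[
\mu_{4}-u\mu_{2}+\tfrac65u^{2}\mu_{0}=(\delta-\gamma^{2})(\mu_{2}-u\mu_{0}).
\]
This equation in $u$ has degree less than $(p-1)/2$, so it holds identically. Hence $\mu=0$ and $S(P)=0$.

\emph{Case 3-3.~$\varphi$ has valuation $1$.} Replacing the generator $1$ by a suitable $1+c\varphi$, we may assume $\varphi=t+\gamma t^{3}+\delta t^{4}$. Modulo $tW$, take $\mu=\mu_{0}+\mu_{3}t^{3}+\mu_{4}t^{4}\neq0$. We have
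\[
W+t\theta W=\la1,\ t-ut^{3},\ t^{2}+(\gamma-u)t^{4},\ (\gamma+u)t^{3}+\delta t^{4}\ra.
\]
So \eqref{eq:theta} reads
\[
\bigl(\mu_{3},\ \mu_{4}+(\gamma u+\tfrac15u^{2})\mu_{0}\bigr)\in\Fp\cdot(\gamma+u,\ \delta).
\]

Suppose $\mu_{0}=0$, as is forced for $p=5$. Then $(\gamma+u)\mu_{4}=\delta\mu_{3}$ for two values of $u$, so $\mu_{4}=0$ and $\delta=0$. What remains is that $\gamma+u\neq0$ for all $u$, that is, $-3\gamma\notin(\Fp^{\times})^{2}$. The character $t^{3}$ kills $\sigma^{p}$ automatically. This is row 7.

Suppose $\mu_{0}\neq0$, and scale so that $\mu_{0}=5$. Then every $u$ is a root of the monic cubic
\[
(u+\gamma)(u^{2}+5\gamma u+\mu_{4})-\delta\mu_{3}.
\]
Hence $p=7$. Now $u$ runs through the non-squares, so the cubic is $u^{3}+1$. This is equivalent to $\gamma=\mu_{4}=0$ and $\delta\mu_{3}=-1$, and these values do satisfy the condition. Finally, $\mu$ generates $M^{\vee}$, so it kills $\sigma^{7}$ only if $\sigma^{7}=1$. This is row 8.

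\emph{Case 4.~$r\geq6$.} Let $w\in W$ represent a non-zero class. The incidence conditions read
\[
(\sigma+\dots+\sigma^{i-1})w\in W+\sigma^{i}W.
\]
They are unchanged when $\sigma$ is replaced by $\sigma^{-1}$, and so is the condition $w\notin(\sigma-1)W$.

For $i=2$ we get $\sigma w=v+\sigma^{2}v'$ with $v,v'\in W$. By \eqref{eq:small}, $v$ and $v'$ do not both lie in $\la w\ra$. By symmetry we may assume $W=\la w,v\ra$. The conditions for $i=2,3$ then take the form
\[
(\sigma+a\sigma^{2})w=(1+b\sigma^{2})v,\qquad(c'+\sigma+\sigma^{2}+c\sigma^{3})w=(d'+d\sigma^{3})v.
\]
The determinant of these two relations is a polynomial in $\sigma$ of degree at most $5$. If it were non-zero, we would have $r\leq5$. So it is the zero polynomial. Comparing coefficients gives
\[
c'=0,\quad d'=1,\quad a=1,\quad c=-b,\quad d=b,\quad b=-b^{2}.
\]
If $b=-1$, cancelling the unit $1+\sigma$ gives $\sigma w=(1-\sigma)v$. Then $w=(1-\sigma)(v+w)$, which is excluded. So $b=0$ and $v=(\sigma+\sigma^{2})w$.

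Thus $w$ generates $M^{\vee}$, and $\sigma$ has minimal polynomial $(X-1)^{r}$. By the condition for $i=4$, this polynomial divides a non-zero element of
\[
\la1,\ X+X^{2},\ X^{3},\ X^{4},\ X^{5}+X^{6}\ra.
\]
Therefore $r=6$, and the coefficients of $X^{5}$ and $X^{6}$ give $-6=1$. So $p=7$. Also $w(\sigma^{7})=0$ gives $\sigma^{7}=1$, and we are in row 9.

Every non-zero class is represented by a generator of $M^{\vee}$, so $S(P)$ embeds in $M^{\vee}/tM^{\vee}\cong\Z/7$. To see that $S(P)\neq0$ in row 9, identify $M^{\vee}$ with $(\sigma-1)\F_{7}[C_{7}]$. Then $W=\la\sigma-1,\sigma^{3}-1\ra$, $m=\sigma-1$ and $m_{i}=\sigma^{i}-1$. Each $i$ is congruent modulo $7$ to $j-j'$ with $j,j'\in\{0,1,3\}$. Hence
\[
m_{i}=(\sigma^{j}-1)-\sigma^{i}(\sigma^{j'}-1)\in W+\sigma^{i}W.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:pgp}
The group $S(P)$ is given by Table \ref{tab}, and is zero if $P$ is not listed there.
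\end{thm}

\begin{proof}
If $P$ is regular, then $S(P)=H^{2}(P,\Lambda)$ by \eqref{eq:long} and Lemma \ref{lem:basic} (ii). The known multipliers of the groups of order $p^{3}$ give row 1. If $P$ is small, use Proposition \ref{prop:small}.

In the other cases Proposition \ref{prop:big} applies. It remains to see that, when $\nu=p$, the kernel $M$ of $\cX$ is abelian exactly when $P$ is of abelian type. One direction is clear. For the other, let $M'$ be an intransitive abelian subgroup of index $p$. It contains $z$, since $P$ is non-abelian. So its orbits are unions of blocks, and $N\leq M'$. Blocks in one $M'$-orbit are then equivalent, whence $M'=M$.
\end{proof}

\section{Second cohomology groups: The general case}\label{sec:ge}

In this section, $G$ is a transitive group of degree $p^{3}$, with point stabilizer $H$ and $p$-Sylow subgroup $P$. We say that $G$ \emph{descends} if $S(G,\cB)\to S(G)$ is surjective for some system $\cB$ of blocks of size greater than $1$.

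\begin{lem}\label{lem:cop}
Suppose that $G$ has an intransitive normal subgroup $A\rtimes U$, where $A$ is an abelian $p$-group and $U\neq1$ has order prime to $p$. Then $G$ descends.
\end{lem}

\begin{proof}
The subgroup $[A,U]U$ is characteristic in $AU$, so we may assume $A=[A,U]$. Then $C_{A}(U)=1$, and $N:=AU$ satisfies $N^{\vee}=0$. By the Schur--Zassenhaus theorem, $G=A\rtimes N_{G}(U)$ and $U$ fixes a point in each $N$-orbit. This point is unique, because $A$ is transitive on the orbit and $U$ fixes no non-trivial element in any quotient of $A$.

Let $\alpha\in S(G)$ be such that $\wt A$ is abelian. The group $U$ has a unique fixed point in the torsor $\cA$ of Lemma \ref{lem:abel}. It preserves each $\cA_{i}$ and so has a fixed point there. Hence the $\cA_{i}$ have a common point. Thus $\alpha$ vanishes on $A$, and therefore on $N$. By Lemma \ref{lem:inf}, it comes from $S(G,N\backslash\Omega)$.

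It remains to treat the case where $\wt A$ is non-abelian for some class in $S(G)$. The orbits of $A$ have length at most $p^{2}$. So Lemma \ref{lem:abel} (i) shows that $A\cong(C_{p})^{2}$ is semiregular. Then $\#(N\backslash\Omega)=p$ and $S(G,N\backslash\Omega)=0$. By the previous paragraph, the commutator pairing gives $S(G)\cong\Alt(A)\cong\Z/p$. In particular $G$ acts on $A$ with determinant $1$.

A point stabilizer in $N$ is conjugate to $U$, so we may assume $H\leq N_{G}(U)$. The system $\cB:=G/N_{G}(U)\cong A$ is then special. The class $\xi_{\cB}$ has non-zero pairing on $A$, so it generates $S(G)$.
\end{proof}

\begin{prop}\label{prop:fano}
If $G$ is a Fano group, then $S(G)\cong S(P)\cong\Z/7$.
\end{prop}

\begin{proof}
Let $\cA$ be the set of $\F_{7}$-valued functions of sum $1$ on the seven points, taken modulo constants for the smaller group. It is a torsor under $M^{\vee}$. For each line $\ell$, let $\cA_{\ell}$ be the affine plane of functions supported on $\ell$.

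Let $\wt M$ be the group of affine maps $\cA\to\Lambda$. Then $\wt G:=\wt M\rtimes\Gamma$ is a central extension of $G$. The group $\wt H\cap\wt M$ consists of the maps that are constant on $\cA_{\ell}$. Taking this constant defines a retraction of $\wt H$ that is trivial on $\Gamma_{\ell}$, and hence a class in $H^{1}(G,F_{\Omega})$. Two planes $\cA_{\ell}$ and $\cA_{\ell'}$ meet exactly in the indicator function of $\ell\cap\ell'$. So the planes meet pairwise and have no common point. The restriction of the class to $P$ is therefore a non-zero element of $S(P)$, and $S(G)\neq0$.

Identify the points with $\la\sigma\ra\cong C_{7}$, so that $I=t\F_{7}[C_{7}]$. A non-zero combination of three powers of $\sigma$ is not divisible by $t^{3}$. So every non-zero element of $W$ generates a submodule of index at most $7$ in $M^{\vee}$. Hence $P$ is small, with $r\geq5$, and $\#S(P)\leq7$ by Proposition \ref{prop:small}.
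\end{proof}

\begin{prop}\label{prop:main}
Assume that $P$ is not normal in $G$ and that $G$ does not descend. Then $G$ is a Fano group.
\end{prop}

\begin{proof}
We have $S(G)\neq0$, and hence $S(P)\neq0$. By Theorem \ref{thm:pn} (i), all minimal normal subgroups of $G$ are elementary abelian $p$-groups.

Suppose that a normal $p$-subgroup has orbits of length $p$, forming a system $\cB$. The kernel of $G$ on $\cB$ embeds in a power of $\AGL_{1}(\Fp)$, so it is a $p$-group by Lemma \ref{lem:cop}. It is thus the group $N$ of Section \ref{sec:pg}. The relation $\sim$ is then $G$-invariant, and we put $\ol G:=G/N$.

\emph{Step 1.~In this situation $\#N\leq p^{2}$.} Otherwise, by Lemmas \ref{lem:abel} (iii) and \ref{lem:inf} (i), every class in $S(G)$ is inflated from some $\beta\in H^{1}(\ol G,F_{\cB})$. As $G$ does not descend, one such $\beta$ lies outside $S(\ol G)$. Its restriction to $\ol P$ lies outside $S(\ol P)$. Proposition \ref{prop:blocks} then gives $\nu=p$ and $\#\ol P=p^{3}$. So $P\triangleleft G$ by Lemma \ref{lem:norm}, a contradiction.

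\emph{Step 2.~There is a system $\cX$ of $p$ blocks whose kernel $M$ in $G$ is an abelian $p$-group.} Let $V$ be a minimal normal subgroup of $G$.

\emph{Case 2-1.~$V$ is transitive.} Then $G=V\rtimes H$, with $H\leq\GL_{3}(\Fp)$ irreducible. We have $\Alt(V)^{H}=0$, since the radical of a non-zero form is a line. So $S(G)$ vanishes on $V$, and $\Sha^{1}_{\omega}(H,V^{\vee})\neq0$ by Theorem \ref{thm:pn} (ii). A $p$-Sylow subgroup of $H$ is therefore non-cyclic, and contains a transvection.

The transvections in $H$ generate a normal subgroup that is not diagonalizable. It is irreducible, by Clifford's theorem. By \cite{McL}, an irreducible subgroup of $\SL_{d}(\Fp)$ generated by transvections is $\SL_{d}(\Fp)$ or a symplectic group. Hence $H\geq\SL_{3}(\Fp)$. Then $P$ is the extension of $V$ by the full unitriangular group, which has $\nu=p^{2}$ and $\ol P=E$. By Proposition \ref{prop:big}, $S(P)=\la\xi_{\cB}\ra$. This class is non-zero on $V$, a contradiction.

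\emph{Case 2-2.~$V$ has $p$ orbits.} Let $\cX$ be the set of orbits, $G'$ its kernel, and $M:=C_{G'}(V)$. The group $M$ acts on each orbit by translations, so it is elementary abelian. The group $G'/M$ embeds in $\GL_{2}(\Fp)^{p}$, so its minimal normal subgroups are abelian.

It has no non-trivial normal $p$-subgroup, because it acts faithfully and semisimply on $V$. It has no non-trivial normal subgroup of order prime to $p$, by Lemma \ref{lem:cop} applied to the preimage of the largest one. Hence $G'=M$.

\emph{Case 2-3.~$V$ has orbits of length $p$.} By Step 1 and Lemma \ref{lem:lift}, the minimal normal subgroups of $\ol G$ are abelian. Choose one, say $L$. If $\nu=p$, choose it inside the kernel of the action on the $\sim$-classes.

Suppose first that $L$ is intransitive on $\cB$, and let $\cX$ be its set of orbits. The kernel of $\ol G$ on $\cX$ embeds in $\AGL_{1}(\Fp)^{p}$. So the kernel $M$ of $P$ on $\cX$ is normal in $G$. If $M$ were non-abelian, Proposition \ref{prop:big} would give $\ol P=E$, and Lemma \ref{lem:norm} would give $P\triangleleft G$. Thus $M$ is abelian. By Lemma \ref{lem:cop}, it is the whole kernel of $G$ on $\cX$.

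Suppose next that $L$ is transitive, so that $\#N=p$. Its preimage $R$ is a regular normal subgroup of $G$, and $H$ is an irreducible subgroup of $\GL(L)$. Since $P\neq R$, the order of $H$ is divisible by $p$. Hence $H\geq\SL(L)$. The element $\iota:=-1$ centralizes $N$, because $\SL(L)$ is generated by $p$-elements. Moreover $R\la\iota\ra\triangleleft G$. If $R$ is abelian, then the normal subgroup $[R,\iota]\la\iota\ra$ contradicts Lemma \ref{lem:cop}.

So $R$ is non-abelian, and $(R\la\iota\ra)^{\vee}=0$. For an $\iota$-invariant class in $H^{2}(R,\Lambda)$, the commutator pairing $L\times N\to\Lambda$ is $\iota$-invariant, hence zero. Such a class is therefore inflated from $H^{2}(L,\Lambda)\cong\Z/p$. This group is generated by the class of the extension $R$, so the inflation is zero. Thus $H^{1}(R\la\iota\ra,F_{\Omega})=0$. Lemma \ref{lem:inf} (i) now gives $S(G)=0$, a contradiction.

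\emph{Step 3.~The group $P$ is small, and $M$ is elementary abelian.} Put $\Gamma:=G/M\leq\fS_{p}$. Its $p$-Sylow subgroup is not normal, so its minimal normal subgroups are non-abelian and $p\geq5$. By Lemma \ref{lem:lift}, $M$ has rank at least $3$. So $P$ is non-regular and of abelian type.

Fix a non-zero $\alpha\in S(G)$. Then $\wt M$ is abelian, and $\Gamma$ acts on $\cA$. It permutes the cosets $\cA_{i}$ of $W_{i}:=\sigma^{i}W$, for $i\in\cX$. These cosets meet pairwise, and $\cA_{0}$ has no $\sigma$-fixed point.

Suppose that $P$ is not small. It then has a system of blocks of size $p$ with kernel $N\leq M$ of order at least $p^{3}$, and with $\nu=p$. By Proposition \ref{prop:big}, $Y:=(M/N)^{\vee}$ is $V_{1}^{\vee}$ or $V_{2}^{\vee}$. The images of the $W_{i}$ in $M^{\vee}/Y=N^{\vee}$ are the distinct lines $\la\lambda_{i}\ra$. Since $\alpha$ vanishes on $N$, some coset $\cA'$ of $Y$ meets all the $\cA_{i}$. It contains $\cA_{i}\cap\cA_{j}$ for all $i\neq j$.

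If $\#Y=p$, then $Y=\bigcap_{i}W_{i}$. If $\#Y=p^{2}$, then the $\cA_{i}\cap\cA'$ are pairwise non-parallel lines. They are not concurrent, since a common point would be $\sigma$-fixed. So $\cA'$ is the affine span of the points $\cA_{i}\cap\cA_{j}$. In both cases $Y$ is $\Gamma$-stable. Hence $N\triangleleft G$, contrary to Step 1.

Thus $P$ is small. As $M$ has rank at least $3$, condition \eqref{eq:small} shows that $W$ is not cyclic. So $M$ is elementary abelian. By Proposition \ref{prop:small}, either $r\leq5$, or $p=7$ and $r=6$.

\emph{Step 4.~Conclusion.} The stabilizer $\Gamma_{0}$ of $0\in\cX$ has order prime to $p$, so it fixes some $a_{0}\in\cA_{0}$. Put $a_{i}:=\sigma^{i}a_{0}$. On the module $V_{p-1}$ of functions of sum zero on $\cX$, we get a non-zero $\Gamma$-homomorphism
\[
\rho\colon V_{p-1}\to M^{\vee};\quad f\mapsto\sum_{i}f(i)a_{i}.
\]
Its kernel is $0$ or $V_{1}$, by Lemma \ref{lem:burn}. So $V_{p-1}/V_{1}$ is a subquotient of $M^{\vee}$. Hence $p-2\leq r$, and $p$ is $5$ or $7$.

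Let $p=5$, so that $\Gamma\geq\fA_{5}$. The other composition factors of $M^{\vee}$ have dimension at most $2$, so $\fA_{5}$ acts trivially on them. As an $\fA_{4}$-module, $M^{\vee}$ is thus the sum of an irreducible module of dimension $3$ and a trivial module. So $\fA_{4}$ acts trivially on $W_{0}$, and hence on $\cA_{0}$. A point of $\cA_{0}\cap\cA_{1}$ is then fixed by two point stabilizers of $\fA_{5}$, and hence by $\sigma$. This is a contradiction.

Let $p=7$. If $\Gamma\geq\fA_{7}$, then $V_{6}/V_{1}$ is irreducible under $\fA_{6}$. Since $r\leq6$, there is then no $\fA_{6}$-submodule $W_{0}$ of dimension $2$. So $\Gamma=\GL_{3}(\F_{2})$, and we identify $\cX$ with the set of lines of the Fano plane. The incidence matrix has determinant $\pm24$, so $V_{6}\cong I$.

Under $\Gamma_{0}\cong\fS_{4}$, the module $I$ is a sum of irreducibles of dimensions $1$, $2$ and $3$. Hence $W_{0}$ is the unique $2$-dimensional $\Gamma_{0}$-submodule of $M^{\vee}$, and it lies in the image of $\rho$. As $W_{0}$ generates $M^{\vee}$, the map $\rho$ is surjective.

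Now $a_{1}-a_{0}$ generates $M^{\vee}$ under $\sigma$ and kills $\sigma^{7}$. So $\sigma^{7}=1$, and $G=M\rtimes\Gamma$ by Gasch\"utz's theorem. By the Schur--Zassenhaus theorem, $H$ is conjugate to $W_{0}^{\perp}\rtimes\Gamma_{0}$. Thus $G$ is a Fano group.
\end{proof}

\begin{thm}\label{thm:gen}
Assertions \emph{(ii)}, \emph{(iii)} and \emph{(iv)} of Theorem \ref{mth2} hold.
\end{thm}

\begin{proof}
If $P\triangleleft G$, restriction gives $H^{1}(G,F_{\Omega})\cong H^{1}(P,F_{\Omega})^{G}$, and (ii) follows. Assertion (iii) is Proposition \ref{prop:fano}.

In (iv), Proposition \ref{prop:main} shows that $G$ descends to some system $\cB$. If $S(G)\neq0$, then $S(G,\cB)\neq0$, so $\#\cB=p^{2}$. By Theorem \ref{thm:oki}, $\cB$ is special and $\xi_{\cB}$ generates $S(G)$.
\end{proof}

\begin{rem}\label{rem:act}
Let $P\triangleleft G$, and write $G=P\rtimes U$ with $U\leq H$. In row 1, $U$ acts on $S(P)=H^{2}(P,\Lambda)$ in the usual way.

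In rows 4--9, $U$ normalizes $M=C_{P}(P\cap H)$. An element $u$ with $u^{-1}\sigma u\in\sigma^{j}M$ sends the class of $m$ to that of $um_{j}$.

In rows 2 and 3, the system $\cB$ is unique, and hence $U$-stable. Indeed, a second one would make $Z(P)$ non-cyclic and $P$ of abelian type. The two kernels would meet trivially, giving $\#N\leq\#(M/N)\leq p^{2}$, so $P$ would be small. If $\ol P=E_{0}$, then $U$ acts linearly on $\cB$, and pull-back multiplies $\xi_{\cB}$ by the determinant. If $\ol P=E$, Maschke's theorem provides coordinates in which each $u\in U$ acts as $(x,y)\mapsto(sx,s'y)$. By \eqref{eq:xieta}, pull-back by $u$ then multiplies $\xi_{\cB}$ by $ss'$ and $\eta_{\cB}$ by $s'^{2}/s$.
\end{rem}

\section{Applications to norm one tori}\label{sec:ap}

\subsection{Local conditions}

\begin{prop}\label{prop:loc}
Let $P$ be a transitive $p$-group of degree $p^{3}$, and let $D\leq P$.
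\begin{enumerate}
\item If $P$ is regular, a class vanishes on $D$ if and only if its image in $H^{2}(D,\Lambda)$ is zero.
\item Suppose that $P$ induces $E_{0}$ or $E$ on a system $\cB$, and let $\beta$ be a linear combination of the cocycles \eqref{eq:xieta}. Its pull-back vanishes on $D$ if and only if there is a map $\theta\colon D\to\Lambda$ such that
\[
\theta(g)+\theta(h)-\theta(gh)=\beta_{g}(h(0,0))\qquad(g,h\in D),
\]
and $\theta(g)=\beta_{g}(B)$ whenever $g$ fixes a point of the block $B$.
\item In the situation of \emph{(ii)}, $\xi_{\cB}$ vanishes on $D$ if and only if $D$ is $\cB$-flat.
\item Let $P$ be non-regular of abelian type, and let $D^{\perp}\subset M^{\vee}$ be the annihilator of $D\cap M$. The class of $m$ vanishes on $D$ if and only if
\[
\begin{cases}
\bigcap_{i=0}^{p-1}(m_{i}+\sigma^{i}W+D^{\perp})\neq\emptyset&\text{when }D\leq M;\\
m\in(\sigma-1)W+D^{\perp}&\text{when }D\not\leq M.
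\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (i) follows from \eqref{eq:long}. Assertion (ii) is Lemma \ref{lem:basic} (i), where $\theta(g)$ is the value of the retraction at $(g,\beta_{g})$.

(iii): Put $\ol D:=D/(D\cap N)$. If $\ol D$ is cyclic, then $\xi$ vanishes on it.

Suppose $D\leq M$. The equation in (ii) then says that $\theta$ is a character. At a block fixed by $g$ we have $bx+c=0$, so $\xi_{g}=-c^{2}/(2b)$ there. This gives condition (c) of Definition \ref{dfn:flat}.

Suppose finally that $D\not\leq M$ and that $\ol D$ is not cyclic. Then $\ol D$ is transitive, and $\xi\neq0$ in $H^{2}(\ol D,\Lambda)$ by Lemma \ref{lem:sq}. So $\xi_{\cB}$ is non-zero on $D$ if $D\cap N=1$. It is also non-zero if $\#(D\cap N)\geq p^{2}$, by Lemma \ref{lem:inf} (i).

If $\#(D\cap N)=p$, Lemma \ref{lem:cent} shows that $\xi_{\cB}$ vanishes on $D$ exactly when $\tau$ is a non-zero multiple of $\xi$. We have $\tau\neq0$ if and only if $D\cap N\leq D^{\der}$. By Lemma \ref{lem:sq}, $\tau\in\la\xi\ra$ if and only if $D\cap M$ is abelian; both are automatic when $\#\ol D=p^{2}$. This gives condition (b).

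(iv): The retractions of the preimage of $D\cap M$ form the torsor $\cA/D^{\perp}$. Those compatible with the points of the $i$-th orbit of $M$ form the image of $\cA_{i}$. If $D\leq M$, the assertion follows from \eqref{eq:planes}.

If $D\not\leq M$, a retraction extends to $\wt D$ exactly when it is $\sigma$-fixed. All point stabilizers lie in $M$. So the condition is that the image of $\cA_{0}$ has a $\sigma$-fixed point, which is the stated one.
\end{proof}

\subsection{Proofs of the main results}

We use the following standard combination of Ono's theorem, Poitou--Tate duality and Voskresenskii's exact sequence.

\begin{prop}[{\cite{Ono}, \cite{Vos}; see \cite[Section 6]{OkiB}}]\label{prop:ono}
Let $K/k$ be a finite separable extension of global fields. Then $\Sha(K/k)$ is Pontryagin dual to $S_{\cD}(G)$. The defect of weak approximation for $T_{K/k}$ is Pontryagin dual to $S(G)/S_{\cD}(G)$.
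\end{prop}

\begin{proof}[Proof of Theorem \ref{mth1}]
The set of decomposition groups is stable under conjugation, and vanishing can be tested on $p$-Sylow subgroups. So $\alpha\in S(G)$ lies in $S_{\cD}(G)$ if and only if it vanishes on every $P\cap D$. Assertions (ii) and (iii) now follow from Theorem \ref{mth2} and Propositions \ref{prop:loc} and \ref{prop:ono}.

In (i), Theorem \ref{mth2} (iv) gives $\#S(G)\leq p$. It also shows that $S_{\cD}(G)\neq0$ exactly when, for some special $\cB$, the class $\xi_{\cB}$ is non-zero on $P$ and zero on every $P\cap D$. Apply Proposition \ref{prop:loc} (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
By Theorem \ref{mth2} and Proposition \ref{prop:small}, every subgroup of $S(G)$ is in the list. Conversely, each group in the list occurs as $S(G)$, for a regular group or for the group of degree $27$ in Example \ref{ex}. Every finite group is the Galois group of some unramified extension of number fields (\cite{Fro}). For such an extension all decomposition groups are cyclic, so $S_{\cD}(G)=S(G)$.
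\end{proof}

\end{document}
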